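# Excess energy controls universality in the vibrational spectra of two-dimensional Morse clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which stable two-dimensional Morse clusters share a common vibrational density of states. For every sufficiently narrow well, every cluster size and every local energy minimum, the distance between the spectrum of the cluster and that of the triangular crystal is bounded above and below by multiples of the excess energy per particle. The common form is therefore reached exactly when the excess energy tends to zero, and ground states reach it at the rate $N^{-1/2}$. This form has exactly two logarithmic peaks, and we write its narrow-well limit as a single integral. The excess energy also bounds the fraction of localized modes. Finally, we construct stable clusters with adjustable disorder, and show that low energy does not force random-matrix fluctuations.

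## Introduction

At low temperature, a disordered solid vibrates about a local minimum of its potential energy, known as an inherent structure [1]. There are very many such minima, and it is natural to ask which spectral features they share. Simulations of three-dimensional amorphous clusters found a common density of states (DOS) over much of the spectrum, together with the level fluctuations of the Gaussian orthogonal ensemble (GOE) [2].

Matharoo [3] examined the same question for two-dimensional Morse clusters of up to 4000 particles. His computed DOS settles to a two-peaked shape as the well narrows, most modes appear extended, and the fluctuations agree with the GOE. Related spectra have been studied in nanocrystalline [4] and colloidal [5] layers. His thesis [6] suggests that the limiting DOS should depend on the energy per particle. Numerical work samples a small set of minima, so it leaves open which minima obey the common law, and how accurately.

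The analytical results closest to this problem concern either crystals or energies. The logarithmic peaks of planar crystals go back to van Hove [7], and Dean [8] studied the triangular lattice. Theil [9] proved that this lattice gives the ground-state energy per particle for a class of narrow wells. The recently announced universal optimality of the lattice [10] is an energy statement for repulsive interactions. Thermodynamic limits of spectral quantities are known for a localized defect in a prescribed lattice [11]. None of these results describes the spectrum of an arbitrary inherent structure.

Here we prove a two-sided estimate for all inherent structures, with no assumption on their shape, grains or defects. The energy analysis follows Theil's strategy of resumming distant interactions with a rigidity estimate, and the splitting of a trace into site terms is in the spirit of [11]. Two further ingredients make the estimate sharp. The virial identity removes the first-order effect of strain on the spectrum. A sum rule with nonnegative terms then recovers the disorder from the spectrum, a device familiar from the work of Killip and Simon on Jacobi matrices [12].

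## Methodology and density of states

A cluster $X$ consists of $N\ge2$ points $y_i\in\mathbb R^2$, with energy
$$V=\sum_{i<j}v(r_{ij}),\qquad v=x^2-2x,\qquad x=e^{-\alpha(r-1)}.$$
Let $H_X$ be the Hessian divided by $2\alpha^2$. An eigenvalue $\lambda$ then has frequency $\omega=\alpha\sqrt{2\lambda}$. The off-diagonal blocks of $H_X$ are $-K_{ij}$ and its diagonal blocks are $A_i=\sum_jK_{ij}$, where
$$K=k\,\hat r\hat r^{T}+t\,(I-\hat r\hat r^{T}),\qquad k=2x^2-x,\qquad t=\frac{x(1-x)}{\alpha r}.$$
We call $X$ *stable* if its points are distinct, $\nabla V=0$ and $H_X\ge0$. Every local minimum is stable, since $v'(0)<0$ excludes coincident points. The DOS $\mu_X$ gives weight $1/2N$ to each eigenvalue.

Throughout, $\alpha\ge\alpha_0$, where $\alpha_0$ is a sufficiently large absolute constant. The letters $c,C$ denote positive absolute constants, and $o(1)$ refers to $\alpha\to\infty$.

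Let $\Lambda$ be the unit triangular lattice, and set
$$E(s)=\tfrac12\sum_{\xi\in\Lambda\setminus0}v(s|\xi|),\qquad \delta=e^{-(\sqrt3-1)\alpha}.$$
For $|s-1|\le1/(2\alpha)$ we have $v''\ge c\alpha^2$, while $E-3v$ and its first two derivatives in $\alpha s$ are $O(\delta)$. Thus $E$ has one critical point $a$ in this interval, with $\alpha|a-1|=O(\delta)$ and $E(a)=-3+O(\delta)$. The DOS $\mu_\alpha$ of the crystal $a\Lambda$ is the eigenvalue distribution of
$$\hat H_\alpha(q)=\sum_{\xi\ne0}(1-\cos q\cdot\xi)\,K(a\xi),$$
with $q$ uniform in the Brillouin zone. Its support is within $O(\delta)$ of $[0,6]$.

We compare the excess energy and the spectral distance,
$$\varepsilon=\frac VN-E(a),\qquad d=\sup\Big\{\Big|\int f\,d(\mu_X-\mu_\alpha)\Big|:\ \max_{0\le j\le5}\|f^{(j)}\|_\infty\le1\Big\}.$$
This distance metrizes weak convergence. Put $\kappa=\max\{1/\alpha,\min(1,r_{\min})\}$, where $r_{\min}$ is the smallest interparticle distance.

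**Theorem 1.** *Every stable cluster satisfies*
$$c\,\kappa\,\varepsilon\le d\le C\varepsilon,\qquad \varepsilon\ge cN^{-1/2}.\tag{1}$$

At fixed $\alpha$, therefore, $\mu_X\to\mu_\alpha$ if and only if $V/N\to E(a)$. If $r_{\min}\ge1/2$, both bounds are also uniform in $\alpha$. We prepare the proof with four lemmas.

**Crowded particles.** The Morse potential has no hard core, so we first separate out compressed regions. Let $S_0$ be the set of particles having a neighbor at distance less than $1/2$, and let $X'=X\setminus S_0$. Let $S_1$ be the set of particles of $X'$ having a partner in $X'$ with $x>L$. Put $S=S_0\cup S_1$, $Y=X\setminus S$ and $n=|Y|$. With sums over all pairs that meet $S$, define
$$P=\sum x^2,\qquad W=\sum rx^2,\qquad \Theta=\sum(1+r)x.$$

**Lemma 1.** *For a suitable absolute constant $L$:*

*(a) $\Theta\le W/10+3e^{-\alpha/2}P$, $\ \Theta\le P/4$, $\ W\le2P$, $\ |S_0|\le2e^{-\alpha}P$ and $|S|\le P$.*

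*(b) $H_{X'}$ has at least $c|S_1|$ eigenvalues above $8$.*

*(c) If $X$ is stable, then $\kappa P\le16W$, and $H_X-H_Y\oplus0$ has trace norm at most $CP$.*

*Proof.* The constants $C_0\ge1$ below do not depend on $L$.

(a) The number $n_0$ of pairs with $r<1/2$ is at most $e^{-\alpha}P$. Also $|S_0|\le2n_0$ and $|S_1|\le4W/L^2$.

Pairs with $r<1/2$ contribute at most $2e^{-\alpha/2}P$ to $\Theta$. Other pairs with $x>L$ contribute at most $3W/L$. For the rest, $(1+r)x\le C_0Le^{-r}$.

Since $X'$ is $1/2$-separated, the sum of $e^{-r}$ between $S$ and $X'$ is at most $C_0|S|$. For pairs within $S_0$, divide the plane into squares of side $1/3$, with occupation numbers $m_j$. The inequality $2m_jm_l\le m_j^2+m_l^2$ bounds their sum by $C_0\sum m_j^2\le C_0(|S_0|+2n_0)$. After enlarging $C_0$,
$$\Theta\le C_0W/L+(2e^{-\alpha/2}+C_0Le^{-\alpha})P.$$
Take $L\ge10C_0$. The remaining claims follow from $W\le P+\Theta$.

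(b) Displace $i\in S_1$ toward its nearest neighbor in $X'$, for which $x>L$. The quadratic form of $H_{X'}$ on this unit vector is at least
$$2x^2-x-C_0-C_0x^2/\alpha\ge x^2\ge100.$$
Choose $c|S_1|$ such particles at mutual distances at least 2. The compression of $H_{X'}$ to their displacement vectors has off-diagonal absolute row sums $O(e^{-\alpha})$. The min–max principle gives (b).

(c) Always $k+t\le2x^2$, and for $r<1/2$ we have $k+t\le2x^2-x^2/(2\alpha r)$. Summing $\operatorname{tr}A_i\ge0$ over $S_0$ gives
$$\sum_{r<1/2}\frac{x^2}{\alpha r}\le4P.$$
Pairs with $r<1/(8\alpha)$ therefore carry at most half of $P$, so $W\ge P/(16\alpha)$. Clearly also $W\ge r_{\min}P$. The same display and (a) bound the sum of $|k|+|t|$ over pairs meeting $S$ by $CP$. ∎

**Lemma 2.** *If $X\setminus Z$ is $1/2$-separated, then*
$$|\operatorname{tr}f(H_X)-\operatorname{tr}f(H_{X\setminus Z})|\le C|Z|\,(\|f\|_\infty+\|f'\|_1+\|f'\|_\infty).$$

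*Proof.* Delete the rows and columns of $Z$, and those of the at most $C|Z|$ other particles within distance 1 of $Z$. By interlacing, each deletion changes a trace by at most $\|f\|_\infty+\|f'\|_1$. The two remaining matrices differ by a block-diagonal matrix of trace norm at most $C|Z|$. By Lidskii's inequality, this norm bounds the total displacement of their ordered eigenvalues. ∎

**Local lattice structure.** All distances in $Y$ are at least $1-(\log L)/\alpha$. Call a pair in $Y$ a *bond* if $r\le1.1$. Two bonds at a particle make an angle greater than $53^\circ$, so each particle has $z_i\le6$ bonds.

The strain of a bond is $u_b=\alpha(r_b-a)$. A bond is *tight* if $|u_b|\le1/2$, and a particle is *regular* if it has six tight bonds. Set
$$U=\sum_{\rm tight}u_b,\qquad D=\#\{\text{irregular particles of }Y\}+\sum_{\rm tight}u_b^2.$$
Let $D_i(R)$ be the sum of $u_b^2$ over tight bonds with an end within $10R$ of $y_i$. Then $\sum_iD_i(R)\le CR^2D$ for $R\ge1$.

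Let $\Lambda_R$ be the lattice hexagon of integer side $R$ centered at 0. For a displacement $w$ on it, let $\|w\|_2$ and $\|w\|_\infty$ be the $\ell^2$ and maximum norms of $\alpha(w_\xi-w_{\xi'})$ over its edges.

We use the rigidity theorem of Friesecke, James and Müller [13]. On a bounded Lipschitz domain, every $W^{1,2}$ map $y$ admits a rotation $O$ with
$$\|\nabla y-O\|_{L^2}\le C\|\operatorname{dist}(\nabla y,SO(2))\|_{L^2}.$$
The constant is unchanged by dilating the domain. The same is true of the linear version, Korn's inequality.

**Lemma 3.** *Suppose that all particles within $10R$ of $y_i$ are regular and that $D_i(R)\le1$. Then there is an injective map $\varphi:\Lambda_R\to Y$, with $\varphi(0)=i$, taking lattice triangles to equally oriented triangles of tight bonds. In a suitable Cartesian frame,*
$$y_{\varphi(\xi)}=a\xi+w_\xi,\qquad w_0=0,\qquad \|w\|_2^2\le CD_i(R).$$
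*The image contains all particles within $R/2$ of $y_i$. The image of one directed edge determines $\varphi$.*

We call $\varphi$ an *$R$-chart* at $i$.

*Proof.* The six angles at a regular particle are at least $60^\circ-O(1/\alpha)$ and sum to $360^\circ$. Each is therefore $60^\circ+O(1/\alpha)$, and consecutive neighbors are bonded.

Label one triangle at $i$ and continue across edges. Exactly six triangles close up around each regular particle, and the hexagon is simply connected. Hence the continuation is consistent and unique. It stays within $1.1R$ of $y_i$.

We prove injectivity and the estimate together, by induction on the side of the hexagon. Side 1 is immediate. If they hold for one side, then $w$ has Lipschitz constant $O(1/\alpha)$ there. On the next hexagon, two sites with the same image are then within distance 5, so each bond is covered a bounded number of times. Apply the rigidity theorem to the piecewise affine interpolation of $y_{\varphi(\xi)}/a$. It gives $\|w\|_2^2\le CD_i(R)$, with $C$ independent of the side. Thus $w$ again has Lipschitz constant $O(1/\alpha)$, and $\varphi$ is injective.

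The interpolated map consequently covers the disk of radius $R/2$. Every point of that disk is within $0.6$ of a labeled particle, which leaves no room for an unlabeled one. ∎

**Averaging over the cluster.** A family of numbers $(\Phi_i)_{i\in Y}$ is a *local observable of size $M$ and integer range $R_0$* if there are functions $F_R$ of the positions $(a\xi+w_\xi)_{\xi\in\Lambda_R}$, for $R=R_0,2R_0,4R_0,\dots$, such that:

1. $F_R$ is holomorphic for complex $w$ with $\|w\|_\infty<1/R$. It is invariant under rigid motions and under $60^\circ$ rotations of the labels.
2. $|\Phi_i|\le M$, $|F_{R_0}|\le M$, and $|F_{2R}-F_R|\le Me^{-R/4}$ on the domain of $F_{2R}$.
3. $|\Phi_i-F_R(w)|\le Me^{-R/4}$ when $w$ is in the domain and comes from an $R$-chart at $i$.

Its crystal value and its response to dilation are
$$\Phi_*=\lim_RF_R(0),\qquad \gamma=\frac13\lim_R\frac{d}{ds}F_R(w_\xi=s\xi/\alpha)\Big|_{s=0}.$$

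**Lemma 4.** *We have $|\gamma|\le CMR_0$ and*
$$\Big|\sum_{i\in Y}\Phi_i-n\Phi_*-\gamma U\Big|\le CMR_0^4D.\tag{2}$$

*Proof.* Put $G_{R_0}=F_{R_0}$ and $M_{R_0}=M$. At larger scales put $G_R=F_R-F_{R/2}$ and $M_R=Me^{-R/8}$. Then $|G_R|\le M_R$.

Call $i$ *$R$-good* if all particles within $10R$ of it are regular and $D_i(R)\le c_1R^{-2}$. We choose $c_1$ so that its chart has $\|w\|_2\le1/(2R)$. At most $CR^4D$ particles fail to be $R$-good, and goodness at one scale implies goodness at smaller ones.

If $R'$ is the first scale at which $i$ is not good, telescoping gives
$$\Phi_i-\Phi_*=\sum_{R<R'}[G_R(w)-G_R(0)]+O(M_{R'}).$$
Summed over $i$, these errors are at most $C\sum_RM_RR^4D\le CMR_0^4D$.

Now fix $R$. Cauchy's estimate gives $|dG_R(0)w|\le M_RR\|w\|_\infty$. This linear functional vanishes on infinitesimal rigid motions. Let $\ell_e(w)=\alpha(\xi-\xi')\cdot(w_\xi-w_{\xi'})$ be the linearized strain of the edge $e=\{\xi,\xi'\}$. By Korn's inequality and duality,
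$$dG_R(0)w=\sum_ec_e\ell_e(w),\qquad \Big(\sum_e|c_e|^2\Big)^{1/2}\le CM_RR.$$
In particular, $\sum|c_e|\le CM_RR^2$.

By averaging, we may take the $c_e$ invariant under $60^\circ$ rotations. Their sum $\gamma_R$ over the edges of one direction is then the same for all three directions. Substituting $w_\xi=\xi/\alpha$ shows that $|\gamma_R|\le M_RR$ and $\sum_R\gamma_R=\gamma$.

At a good particle, the Taylor remainder of $G_R$ is at most $2M_RR^2\|w\|_\infty^2$. Also $u_{\varphi(e)}-\ell_e(w)=O(\alpha|w_\xi-w_{\xi'}|^2)$. Hence
$$G_R(w)-G_R(0)=\sum_ec_eu_{\varphi(e)}+O\big(M_RR^2D_i(R)\big).$$
These errors sum to $O(M_RR^4D)$.

It remains to collect the coefficient of each $u_b$ in the sum over good particles. Suppose an end of $b$ is $8R$-good. Then all particles within $2R$ of that end are $R$-good, and their charts are, up to rotation, translates inside its chart. The coefficient of $u_b$ is therefore exactly $\gamma_R$.

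There are at most $CR^4D$ other tight bonds. Each has coefficient at most $2\sum|c_e|$ in modulus, since one directed edge determines a chart. By Cauchy–Schwarz, the sum of $|u_b|$ over these bonds is at most $CR^2D$. Scale $R$ thus contributes $\gamma_RU+O(M_RR^4D)$. Summing over scales proves (2). ∎

Two kinds of observable will be needed. For a real or complex patch with $\|w\|_\infty\le C$, put $\zeta=\xi-\xi'$. The analytically continued distance between these sites is $a|\zeta|+O(|\zeta|/\alpha)$. Consequently
$$|v|+|rv'|/\alpha+\|K\|+\alpha|t|\le Ce^{-2|\zeta|},\qquad \|K-K(a\zeta)\|\le C\alpha e^{-2|\zeta|}|w_\xi-w_{\xi'}|.\tag{3}$$
The first bound also holds in $Y$, with $r$ in place of $|\zeta|$. For nonbonded pairs it gains a factor $e^{-\alpha/10}$. It follows that sums over $j$ of these pair quantities, and rotation-invariant polynomials in such sums, are local with range 1. The function $F_R$ is the same expression evaluated on the patch.

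The second kind is $\Phi_i=\operatorname{tr}(e^{\mathrm i\tau H_Y})_{ii}$. Let $H$ be the Hessian of $Y$, of a patch, or of the crystal. Let $H'$ be that of a subconfiguration containing all sites within $R/2$ of $i$, extended by zero. Let $\Omega$ multiply site $j$ by $e^{\operatorname{dist}(i,j)}$, using reference distances for complex patches. By (3),
$$\|H\|+\|\Omega H'\Omega^{-1}\|\le C,\qquad \|(H-H')\Omega^{-1}\|\le Ce^{-R/2}.$$
For $R\ge R_0=\lceil C'(1+|\tau|)\rceil$, with $C'$ a large constant, Duhamel's formula gives
$$\big|\operatorname{tr}(e^{\mathrm i\tau H}-e^{\mathrm i\tau H'})_{ii}\big|\le C|\tau|e^{C|\tau|-R/2}\le e^{-R/4}.\tag{4}$$
For $\|w\|_\infty<1/R_0$, the patch Hessian is within $C/R_0$ of a real symmetric matrix, so $\|e^{\mathrm i\tau H}\|\le C$. This observable therefore has size $C$ and range $R_0$. Its crystal value is $2\hat\mu_\alpha(\tau)$, where $\hat\mu_\alpha(\tau)=\int e^{\mathrm i\tau\lambda}d\mu_\alpha$.

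**Proof of Theorem 1.** *Energy.* Apply Lemma 4 to $\Phi_i=\frac12\sum_jv(r_{ij})$, summed over nonbonded $j$. Here $M=Ce^{-\alpha/10}$ and $\Phi_*=E(a)-3v(a)$. Since $E'(a)=0$, we have $\gamma=-v'(a)/\alpha$. Thus
$$\begin{aligned}V(Y)-nE(a)={}&\frac{|v(a)|}2\sum_i(6-z_i)+\sum_{\rm tight}\big[v(r_b)-v(a)-v'(a)(r_b-a)\big]\\&+\sum_{\text{other bonds}}[v(r_b)-v(a)]+O(e^{-\alpha/10}D).\end{aligned}$$
A tight bond contributes between $cu_b^2$ and $Cu_b^2$. Any other bond contributes between $c$ and $C$. The right side is therefore comparable to $D$. By Lemma 1(a), the pairs meeting $S$ have energy between $P/2$ and $P$, and $|S|\le P$. Hence
$$c(D+P)\le N\varepsilon\le C(D+P).\tag{5}$$
This estimate is of the type proved by Theil [9], and it does not use stability.

Divide the plane into vertical, and also into horizontal, strips of width 3. The set $Y$ meets at least $c\sqrt n$ strips of one family, say the vertical one. The highest particle in each strip is irregular, because a regular particle has a bonded neighbor in every open quadrant. So $N\varepsilon\ge c(\sqrt n+|S|)\ge c\sqrt N$.

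*Virial identity.* Stationarity under dilation gives $\sum_{i<j}r_{ij}v'(r_{ij})=0$. Apply Lemma 4 to $\Phi_i=\sum_jr_{ij}v'(r_{ij})/(4\alpha)$ on $Y$. Its crystal value is zero, and $\gamma=aE''(a)/(6\alpha^2)=1+o(1)$. Therefore
$$(1+o(1))\,U+O(D)=W-\sum_{\text{pairs meeting }S}rx.$$
With Lemma 1(a), this yields
$$|U|\le C(D+P),\qquad W\le C(D+|U|)+4e^{-\alpha/2}P.\tag{6}$$
The total strain is thus $O(N\varepsilon)$, whereas the energy bound alone would give only $O(N\sqrt\varepsilon)$.

*Upper bound.* Equations (2), (5) and (6) give
$$|\operatorname{tr}e^{\mathrm i\tau H_Y}-2n\hat\mu_\alpha(\tau)|\le C(1+|\tau|)^4N\varepsilon.\tag{7}$$
Since $\|H_Y\|\le C$, we can fix a smooth, compactly supported $0\le\chi\le1$ that equals 1 on the spectra of $H_Y$ and of the crystal. Let $f$ be admissible in the definition of $d$.

By Plancherel and Cauchy–Schwarz, $\int|\widehat{\chi f}|(1+|\tau|)^4d\tau\le C$. So (7) gives $\operatorname{tr}f(H_Y)=2n\int f\,d\mu_\alpha+O(N\varepsilon)$. Lemma 2, applied to $\chi f$ and to $1-\chi\ge|(1-\chi)f|$, gives
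$$\operatorname{tr}f(H_X)=\operatorname{tr}f(H_Y)+O(|S|).\tag{8}$$
As $|S|\le CN\varepsilon$, we obtain $d\le C\varepsilon$.

*Lower bound.* Put $\Delta=Nd+|S_0|$. Take a smooth increasing function that vanishes below 7 and equals 1 above 8. Its integral against $\mu_\alpha$ is zero. Lemma 1(b) and Lemma 2 with $Z=S_0$ then give $|S|\le C\Delta$. By (8),
$$\Big|\operatorname{tr}f(H_Y)-2n\int f\,d\mu_\alpha\Big|\le C\Delta\qquad\text{for }f=\chi\lambda,\ \chi\lambda^2.\tag{9}$$
The observable $\operatorname{tr}A_i$ has $\gamma=-6+o(1)$, because $dk/d(\alpha r)=-3$ at $r=1$. Hence (2) and (9) give
$$|U|\le C(D+\Delta).\tag{10}$$

Next let $Q_\beta(\lambda)=(\lambda-2\beta)(\lambda-6\beta)$. For any matrix $H$ assembled from pair blocks as above, expanding the square gives the sum rule
$$\operatorname{tr}Q_\beta(H)_{ii}=\operatorname{tr}(A_i-3\beta I)^2+6\beta^2+\sum_j\operatorname{tr}(K_{ij}^2-2\beta K_{ij}).\tag{11}$$
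Choose $\beta=k(a)$. Form $H^0$ from $H_Y$ by keeping only the blocks $k\hat r\hat r^T$ of bonds. For $H^0$, the right side of (11) becomes
$$\operatorname{tr}(A_i^0-3\beta I)^2+(6-z_i)\beta^2+\sum_{b\ni i}(k_b-\beta)^2.$$
Each term is nonnegative and vanishes in the crystal. Since $k-\beta=(x-x(a))(2x+2x(a)-1)$, we have $|k_b-\beta|\ge c\min(|u_b|,1/2)$. It follows that $\operatorname{tr}Q_\beta(H^0)\ge cD$.

By (3) and (11), the difference $\operatorname{tr}[Q_\beta(H_Y)-Q_\beta(H^0)]_{ii}$ is local, with size $C/\alpha$ and range 1. Its crystal value is $2\int Q_\beta\,d\mu_\alpha$. Equations (2) and (9) now give
$$cD\le C\Delta+C(D+|U|)/\alpha.$$
Together with (10), this shows that $D+|U|\le C\Delta$ for large $\alpha$.

Lemma 1(a,c) and (6) then give $\kappa P\le CNd+Ce^{-\alpha/2}P$. The last term can be absorbed because $\kappa\ge1/\alpha$. Hence $\kappa P\le CNd$, and consequently $D\le C\Delta\le CNd$. Equation (5) completes the proof. ∎

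Ground states exist for every $N$. Indeed, closing a gap wider than 1 in either coordinate projection lowers the energy, so the minimization can be restricted to a compact set. Comparison with the $N$ sites of $a\Lambda$ nearest the origin gives $\varepsilon\le CN^{-1/2}$, by (5). Every ground state thus satisfies
$$c\,\alpha^{-1}N^{-1/2}\le d\le CN^{-1/2}.$$

The sum rule also gives an inequality with no unspecified constants. For **every** $\alpha>0$ and every stationary cluster,
$$\int(\lambda-2)(\lambda-6)\,d\mu_X\ \ge\ \frac VN+3.\tag{12}$$
To see this, sum (11) with $\beta=1$. For each pair, $k^2-2k=(2x+1)^2(x-1)^2-1\ge v$. The virial identity reads $\sum r^2t=0$, so $-\sum t=\sum(r^2-1)t\ge0$. Hence $\operatorname{tr}Q_1(H_X)\ge6N+2V$.

**The two peaks.** We next identify the common form. Define
$$h(\lambda)=3\lambda-\tfrac49\lambda^2,\qquad \Pi(\lambda,\nu)=(3\lambda-\nu)(3\nu-\lambda)\,(\nu-h(\lambda))\,(h(\nu)-\lambda).$$

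**Theorem 2.** *As $\alpha\to\infty$, $\mu_\alpha$ converges to the measure with density*
$$\rho(\lambda)=\frac{2}{\sqrt3\,\pi^2}\int_{0<\nu<6,\ \Pi>0}\frac{|\lambda-\nu|}{\sqrt{\Pi(\lambda,\nu)}}\,d\nu,\qquad0<\lambda<6.\tag{13}$$
*For every $\alpha\ge\alpha_0$, the density of $\mu_\alpha$ is $\sum_{j=1}^2B_j\log_+|\lambda-\lambda_j|^{-1}$ plus a uniformly bounded function. Up to errors $O(\delta)$,*
$$\lambda_1=2,\quad B_1=\frac3{2\sqrt7\,\pi^2},\qquad \lambda_2=\frac{81}{16},\quad B_2=\frac8{3\sqrt{21}\,\pi^2}.$$

The saddle-point analysis below is classical [7,8]. The change to symmetric variables is the one Evans and Pugh [14] use for spectral measures of the group $G_2$.

*Proof.* Together with any fixed number of derivatives,
$$\hat H_\alpha=\sum_{j=1}^3s_j\hat r_j\hat r_j^T+O(\delta),\qquad s_j=2-2\cos\theta_j,\qquad\theta_1+\theta_2+\theta_3=0,$$
where the unit vectors $\hat r_j$ make angles of $120^\circ$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $s_j$. The limiting eigenvalues are $(\sigma_1\pm\sqrt{\sigma_1^2-3\sigma_2})/2\in[0,6]$. Calling them $\lambda,\nu$, we have $\sigma_1=\lambda+\nu$ and $\sigma_2=4\lambda\nu/3$.

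The numbers $\sqrt{s_j}$ are the sides of a triangle inscribed in the unit circle. By Heron's formula, this is the constraint $\Gamma:=\sigma_3-4\sigma_2+\sigma_1^2=0$. It gives $3\sigma_3=(3\lambda-\nu)(3\nu-\lambda)$. For $J=\prod_{i<j}(s_i-s_j)$, the discriminant formula becomes
$$J^2=\sigma_3(18\sigma_1\sigma_2-\sigma_2^2-4\sigma_1^3-27\sigma_3)=3\Pi.$$
Since $\partial\Gamma/\partial s_3=4\sin\theta_1\sin\theta_2$, the area element is $d\theta_1d\theta_2=ds_1ds_2/|\partial\Gamma/\partial s_3|$. The change from $s$ to $\sigma$ has Jacobian $|J|$, and $\partial\Gamma/\partial\sigma_3=1$. Therefore
$$d\theta_1d\theta_2=\frac{d\sigma_1d\sigma_2}{|J|}=\frac43\frac{|\lambda-\nu|}{\sqrt{3\Pi}}\,d\lambda\,d\nu.\tag{14}$$

Every pair $0<\nu<\lambda<6$ with $\Pi>0$ is attained. Indeed, $3\nu<\lambda$ would imply $\nu<h(\lambda)$ and $h(\nu)<\lambda$, making $\Pi$ negative. So $\sigma_3>0$, and the cubic with symmetric functions $\sigma_j$ has three distinct positive roots. Heron's formula then supplies the inscribed triangle.

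Permutations of the angles and an overall sign give twelve preimages. Multiplying (14) by $12/(4\pi^2)$, and by $1/2$ for the two branches, proves (13).

The limiting matrix is scalar only at $q=0$ and at the zone corners, where all $\theta_j=\pm2\pi/3$ modulo $2\pi$. Near 0, the estimate $q\cdot\nabla\hat H_\alpha\ge c|q|^2I$ makes both branches grow radially at a rate of at least $c|q|$.

At a corner, threefold symmetry forces $\hat H_\alpha$ to be scalar and its trace to be stationary. Its traceless part has an invertible derivative there, since $ds_j=\pm\sqrt3\,d\theta_j$ in the limit. Both branches therefore have radial slopes bounded away from zero nearby. In polar coordinates, these neighborhoods contribute uniformly bounded densities.

Elsewhere the branches are smooth, and (14) confines their limiting critical points to $J=0$. Up to symmetry, this set consists of two lines, on which we write $s=s_1$:

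- On $\theta_3=0$, the branches are $s/2$ and $3s/2$.
- On $\theta_1=\theta_2$, they are $3s/2$ and $9s/2-s^2$.

Put $\theta_{1,2}=\theta\pm\vartheta$. The remaining critical points are the three symmetry images of $(\theta,\vartheta)=(\pi,0)$ and the six images of $(\theta_*,0)$, where $\cos\theta_*=-1/8$. The critical branches have the quadratic expansions
$$2+\tfrac72(\theta-\pi)^2-\tfrac12\vartheta^2,\qquad 6-\tfrac32\big[(\theta-\pi)^2+\vartheta^2\big],\qquad \tfrac{81}{16}-\tfrac{63}{16}(\theta-\theta_*)^2+\tfrac{27}{16}\vartheta^2.$$
All are nondegenerate. They persist at finite $\alpha$ with changes $O(\delta)$, no others appear, and symmetry keeps the critical values equal within each family.

By the Morse lemma, a maximum contributes a bounded density. A saddle with quadratic coefficients $b_1,-b_2$ contributes $(4\pi^2\sqrt{b_1b_2})^{-1}\log_+|\lambda-\lambda_j|^{-1}+O(1)$. Summing over the three and the six saddles gives $B_1$ and $B_2$. ∎

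Thus stable clusters have the limiting DOS (13) whenever $\alpha\to\infty$ and $V/N\to-3$, with no condition on the relative rates. Their mean frequency in units of $\alpha$ also converges, because $\operatorname{tr}H_X\le CN(1+\varepsilon)$. The convergence therefore survives the rescaling to unit mean frequency used in [3]. The limiting peak frequencies have the ratio $9\sqrt2/8\approx1.59$.

**Participation ratios.** For an orthonormal eigenbasis $\psi_m$, let $p_m=[N\sum_i|\psi_m(i)|^4]^{-1}$. The number $Np_m$ measures how many particles take part in the mode.

**Theorem 3.** *Every stable cluster satisfies*
$$\frac1{2N}\sum_m\frac1{Np_m}\le C\varepsilon^{1/3}.$$
*In particular, the fraction of modes with $Np_m\le\ell$ is at most $C\ell\varepsilon^{1/3}$.*

*Proof.* We may assume $\varepsilon\le1$. Let $g_i(\tau)=\operatorname{tr}(e^{\mathrm i\tau H_X})_{ii}$. As in Wiener's theorem, positivity of the Fejér kernel gives
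$$\sum_m|\psi_m(i)|^4\le\frac1T\int_{-T}^T|g_i|^2\,d\tau.\tag{15}$$
We claim that, for $T\ge1$ and $|\tau|\le T$,
$$\sum_i|g_i(\tau)-2\hat\mu_\alpha(\tau)|^2\le CN(T^2\varepsilon+e^{-T}).\tag{16}$$

By Lemma 1(c), the propagators of $H_X$ and $H_Y\oplus0$ differ by at most $CTP$ in trace norm, and hence in squared Frobenius norm. Sites in $S$ contribute $O(|S|)$. It therefore suffices to treat $Y$.

Take $R=\lceil C''T\rceil$ with $C''$ large, and choose a maximal $R$-separated set of centers in $Y$. Their disks of radius $40R$ have bounded overlap, so all but $CD$ centers have a $4R$-chart. Particles within $R$ of the exceptional centers contribute at most $CR^2D$.

For particles within $R$ of any other center $j$, use (4) to replace $Y$ by the charted patch and the crystal by the ideal patch. The error is $O(e^{-R/4})$ per particle. By (3), summed along lattice paths, the two patch Hessians differ by at most $C\|w\|_2$ in Frobenius norm. Their propagators thus differ by at most $CT^2D_j(4R)$ in squared Frobenius norm. Summing over centers and using (5) proves (16).

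Theorem 2 bounds the density of $\mu_\alpha$ in $L^2$, so $\int|\hat\mu_\alpha|^2\le C$. Equations (15) and (16) bound the required average by $C(T^{-1}+T^2\varepsilon)$. Take $T=\varepsilon^{-1/3}$. ∎

## Fluctuations

Reference [3] asks for stable planar clusters with a variable degree of disorder, and for conditions under which GOE statistics fail. Vacancies provide a simple family of such clusters. The same family shows that Theorem 1 has no counterpart for level spacings.

**Proposition 4.** *For each $\eta\in[0,1/7]$ there are stable clusters with $N\to\infty$, for any choice of $\alpha\ge40\log N$, whose vacancy fraction tends to $\eta$ and for which*
$$\varepsilon\to\frac{3\eta}{1-\eta},\qquad c\eta\le\liminf d\le\limsup d\le C\eta.$$
*They can be chosen so that at least a fraction $1/3-o(1)$ of the level spacings vanish.*

*Proof.* Take the sublattice of index 7 generated by a lattice vector of length $\sqrt7$ and its $60^\circ$ rotation. Remove from $\Lambda_R$ any set of its sites lying in $\Lambda_{R-2}$, with limiting fraction $\eta$. Each vacancy is surrounded by an intact ring of eighteen triangles. The surviving triangles are therefore connected through edges, and they contain every surviving site and bond. Let $m$ be the number of bonds.

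Consider the centered configurations in which these triangles keep their orientation and every bond has $\alpha|r_b-1|\le N^{-8}$. They form a compact set. Any two triangles are joined by a chain of length $O(N)$. Following such chains shows that, after a rigid motion, bond vectors are within $O(N^{-7}/\alpha)$ of their ideal values and positions are within $O(N^{-6}/\alpha)$.

Nonbonded pairs thus have $r\ge1.7$, and their total energy lies in $[-N^{-26},0]$. On the boundary of the set,
$$V\ge-m+cN^{-16}-N^{-26}>-m,$$
whereas the ideal configuration has $V\le-m$. The minimum is therefore interior, and it is stable. Counting bonds gives $V/N\to-(3-6\eta)/(1-\eta)$. Since $r_{\min}\to1$, Theorem 1 gives the bounds on $d$.

For the last claim, choose vacancies invariant under rotation by $120^\circ$, and minimize among configurations with that symmetry. The gradient at the minimizer is itself symmetric, so it vanishes. The Hessian is within $O(N^{-7})$ of the ideal unit-spring matrix.

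The linearized chain argument bounds the Euclidean norm of a displacement, modulo rigid motions, by $CN^{5/2}$ times its largest bond extension. The spring matrix therefore has $2N-3$ eigenvalues of at least $cN^{-5}$, and so does the Hessian. The other three eigenvalues of the Hessian vanish by stationarity, so the cluster is stable.

The rotation splits $\mathbb C^{2N}$ into three sectors of dimension $2N/3+O(1)$. Two of them are complex conjugates, and they have identical spectra because $H_X$ is real. This gives $2N/3-O(1)$ zero spacings. ∎

For $\eta=0$, these symmetric clusters have the limiting DOS (13) and a vanishing fraction of modes with bounded $Np_m$. Their spacings nevertheless violate the GOE law. Any proof of that law must therefore use the way minima are sampled, as well as their stability and energy.

## Conclusions

For narrow Morse wells, the common DOS of low-energy two-dimensional clusters is that of the triangular crystal. The departure of any stable cluster from it is comparable to the excess energy per particle, so the spectrum also measures how far the cluster lies above the ground state. The two peaks persist at finite well width, and modes confined to a bounded number of particles become rare as the excess energy vanishes.

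Three questions remain open. (1) We have not evaluated $\alpha_0$. Only inequality (12) is claimed for the values $3.5\le\alpha\le16$ simulated in [3]. (2) Theorem 3 shows that most ground-state modes involve at least of order $N^{1/6}$ particles, but it does not give participation ratios of order one. (3) We have not proved GOE fluctuations for minima reached from random initial positions.

## References

1. F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982).
2. S. K. Sarkar, G. S. Matharoo and A. Pandey, Phys. Rev. Lett. **92**, 215503 (2004); G. S. Matharoo, S. K. Sarkar and A. Pandey, Phys. Rev. B **72**, 075401 (2005).
3. G. S. Matharoo, *Universality in the vibrational spectra of weakly-disordered two-dimensional clusters*, arXiv:0809.4051.
4. C. Hudon, R. Meyer and L. J. Lewis, Phys. Rev. B **76**, 045409 (2007).
5. K. Chen et al., *Phonons in two-dimensional soft colloidal crystals*, arXiv:1212.1741.
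6. G. S. Matharoo, *Universality in the Vibrational Spectra of Amorphous Systems*, thesis (2005), arXiv:0812.4613.
7. L. van Hove, Phys. Rev. **89**, 1189 (1953).
8. P. Dean, Proc. Cambridge Philos. Soc. **59**, 383 (1963).
9. F. Theil, Commun. Math. Phys. **262**, 209 (2006).
10. OpenAI, *Universal optimality of the triangular lattice*, preprint (2026), github.com/openai/math.
11. H. Chen, J. Lu and C. Ortner, arXiv:1607.06850; J. Braun, M. H. Duong and C. Ortner, arXiv:1810.11643.
12. R. Killip and B. Simon, Ann. of Math. **158**, 253 (2003).
13. G. Friesecke, R. D. James and S. Müller, Comm. Pure Appl. Math. **55**, 1461 (2002), Theorem 3.1.
14. D. E. Evans and M. Pugh, *Spectral measures for $G_2$*, arXiv:1404.1863.
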